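\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ex}{\operatorname{ex}}

\title[Possible growth rates of the number of real roots]{The possible growth rates of the number of real roots of a random polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
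Let $R_n$ count the real roots of $\sum_{k=0}^n c_k\eps_kz^k$, where the weights $c_k\ge0$ do not depend on $n$ and the $\eps_k$ are i.i.d.\ with an arbitrary nondegenerate law. We determine which sequences occur as $(\E R_n)$, up to an error $O(\log^2n)$ that cannot be improved in general. They are described by two linear inequalities between consecutive terms, and every solution of these inequalities is attained up to a bounded error. Unbounded nondecreasing solutions are attained with decreasing weights. For Gaussian coefficients the classification is exact. When $\eps_k$ is nonzero and takes both signs, we also prescribe the variance and obtain a central limit theorem. This strengthens a theorem of Michelen and O'Rourke, who realized the orders $n^\alpha$, $0<\alpha<1$, under moment and anti-concentration assumptions.
\end{abstract}
\maketitle

\section{Introduction}

Let $(\eps_k)_{k\ge0}$ be i.i.d.\ real random variables, let $(c_k)_{k\ge0}$ be deterministic weights, and put
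\[
f_n(z)=\sum_{k=0}^n c_k\eps_kz^k .
\]
For a real polynomial $F$, let $R(F)$ be the number of its nonzero real roots, counted with multiplicity, with $R(0)=0$. We study $R_n:=R(f_n)$.\footnote{For nonzero weights, a root at the origin would add at most $\P(\eps_0=0)/\P(\eps_0\ne0)$ to the expectation.} Its size depends strongly on the weights.

\begin{itemize}
\item For Gaussian $\eps_k$ and $c_k=1$, Kac \cite{Kac} found $\E R_n\sim\frac2\pi\log n$. The order remains $\log n$ for polynomially growing weights \cite{DNV}; see \cite{DNO,Ng} for recent work on such models.
\item The Weyl weights $c_k=1/\sqrt{k!}$ give order $\sqrt n$; see \cite{EK}, and \cite{AN} for fluctuations.
\item Schehr and Majumdar \cite{SM} found the orders $n^{\beta/2}$ for $c_k=\exp(-k^\beta/2)$ with $1<\beta<2$, and order $n$ for $\beta>2$.
\end{itemize}

O.~Nguyen conjectured that bounded weights can produce every exponent $\alpha\in(0,1)$. Michelen and O'Rourke \cite{MO} proved this. Their weights are monotone, the mean and the variance of $R_n$ are both asymptotic to multiples of $n^\alpha$, and $R_n$ satisfies a strong law and a central limit theorem. They assume that $\eps_0$ takes both signs, has finite mean, and satisfies $\P(|\eps_0|\le t)\le C_0t$.

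We ask for all the sequences that occur as $(\E R_n)$. Our only standing assumption is that \emph{$\eps_0$ is not almost surely constant}. Let $p_0,p_+,p_-$ be the probabilities that $\eps_0$ is zero, positive and negative, and set
\[
\kappa:=\frac{(1-p_0)^2+4p_0p_+p_-}{1-p_0^2}.
\]
Thus $\kappa=1$ when there is no atom at zero. Call a sequence $(\phi_n)_{n\ge0}$ \emph{admissible} if
\[
\phi_0=0\qquad\text{and}\qquad p_0\phi_n\le\phi_{n+1}\le\phi_n+\kappa\quad\text{for all }n\ge0 .
\]

\begin{theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}[\upshape(i)]
\item For every admissible $(\phi_n)$ there are positive weights such that
\[
|\E R_n-\phi_n|\le\frac{20}{1-p_0}\qquad\text{for all }n\ge0 .
\]
If $\phi_n\to\infty$, and either $p_0=0$ or $(\phi_n)$ is nondecreasing, then the weights can be taken strictly decreasing.
\item For every sequence of nonnegative weights there is an admissible $(\phi_n)$ such that $|\E R_n-\phi_n|\le C\log^2(n+2)$ for all $n\ge0$. The constant $C$ depends only on the law of $\eps_0$.
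\item The order of the error in {\upshape(ii)} is optimal. If $\eps_0\in\{-1,1\}$ and $\E\eps_0\neq0$, there are strictly decreasing positive weights with
\[
\limsup_{n\to\infty}\frac{\E R_{n+1}-\E R_n}{\log^2n}>0 .
\]
\end{enumerate}
\end{theorem}

For instance, for every law, bounded monotone weights can make $\E R_n$ equal, up to $O(1)$, to $n^\alpha$, to $\log\log n$, to $n/\log n$, or to $\theta n$ with $0<\theta\le\kappa$. The weights in (i) are chosen recursively and depend on the law. Parts (i) and (ii) together give a criterion for growth rates.

\begin{corollary}\label{cor:rates}
Let $(\phi_n)$ be nondecreasing with $\phi_n/\log^2n\to\infty$. There are decreasing positive weights with $\E R_n\sim\phi_n$ if and only if
\[
\max_{n\le m}\big(\phi_m-\phi_n-\kappa(m-n)\big)=o(\phi_m)\qquad\text{as }m\to\infty .
\]
\end{corollary}

Most of the work goes into part (ii). It rests on the following approximate subadditivity, which is uniform in the weights.

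\begin{theorem}\label{thm:sub}
There is a constant $C$, depending only on the law of $\eps_0$, such that for all real weights, all $m\ge2$ and all $0\le n<m$,
\[
\E R(f_m)\le\E R(f_n)+\E R(f_m-f_n)+C\log^2m .
\]
\end{theorem}

For Gaussian coefficients no logarithmic error is needed.

\begin{theorem}\label{thm:gauss}
Let $\eps_0$ be standard Gaussian. There are positive weights with $\E R_n=\phi_n$ for all $n$ if and only if $\phi_0=0$, $\phi_1=1$ and $1<\phi_{n+1}<\phi_n+1$ for all $n\ge1$. A sequence $\phi_n\to\infty$ equals $\E R_n+O(1)$ for some decreasing positive weights if and only if $\sup_{n\le m}(\phi_m-\phi_n-(m-n))<\infty$.
\end{theorem}

The upper bound on Gaussian increments is not new in substance. Jindal, Pandey, Shukla and Zisopoulos \cite{JPSZ} derived such bounds, and subadditivity, from the Edelman--Kostlan formula for weights in $\{0,1\}$, and their computation applies to any weights.

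Our last result strengthens the limit theorems of \cite{MO}. It allows the variance to be prescribed separately from the mean, and it needs no moment or anti-concentration assumption.

\begin{theorem}\label{thm:clt}
Suppose $p_0=0$ and $0<p_+<1$. Let $\phi_n,\psi_n\to\infty$ satisfy $0\le\psi_{n+1}-\psi_n\le\phi_{n+1}-\phi_n\to0$. There are strictly decreasing positive weights such that
\[
\E R_n=\phi_n+O(1),\qquad\Var R_n=\psi_n+O(\sqrt{\psi_n}),
\]
$R_n/\phi_n\to1$ almost surely, and $(R_n-\phi_n)/\sqrt{\psi_n}\to\mathcal N(0,1)$ in distribution. The same weights work for all laws with this value of $p_+$ and $\E\big|\log|\eps_0|\big|<\infty$.
\end{theorem}

Every law allowed in \cite{MO} has $\E\big|\log|\eps_0|\big|<\infty$.

\subsection{Outline and sketch of the proofs}

We prove Theorem \ref{thm:main}(i) in Section \ref{sec:construct} by choosing the weights one at a time. As $c_{n+1}$ runs from $0$ to $\infty$, the mean $\E R_{n+1}$ moves from about $\E R_n+\kappa$ to about $p_0\E R_n$, and for generic earlier weights its jumps are bounded. So it can be steered toward the target. To make the weights decrease, we build long blocks separately and glue them at widely separated scales.

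In Section \ref{sec:sub} we prove Theorem \ref{thm:sub}. There is a radius at which the largest terms of $f_n$ and $f_m-f_n$ balance, and $O(\log^2m)$ real roots of $f_m$ lie near it on average. Further in, Rouch\'e's theorem matches each real root of $f_m$ with one of $f_n$, unless the root is nearly multiple. To count roots locally we adapt the method of S\"oze \cite{So}, which combines a reduction to two-point laws, Tur\'an's lemma, a Whitney decomposition and Jensen's formula. The additional ingredient is Lemma \ref{lem:halving}. It shows, by counting critical points, that each random term of intermediate size reduces the expected number of nearly multiple roots by a constant factor.

Section \ref{sec:sharp} contains the example for Theorem \ref{thm:main}(iii). Section \ref{sec:clt} proves Theorem \ref{thm:clt} with the block construction of \cite{MO}. We add blocks of odd length, which raise the mean without raising the variance.

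\subsection{Notation}

A polynomial is \emph{simple} if it is zero or all its nonzero complex roots are simple. Almost every polynomial with a given support is simple, because the relevant discriminant does not vanish on the binomial formed by the extreme exponents. We write $F^+$ and $F^-$ for the highest and lowest nonzero terms of $F$, with $0^\pm=0$. For $u<v$ and $ab\ne0$, the number $R(az^u+bz^v)$ is $1$ if $v-u$ is odd. If $v-u$ is even, it is $2$ when $ab<0$ and $0$ when $ab>0$. The open disk with center $x$ and radius $\rho$ is $D(x,\rho)$, and $0^0=1$. Constants $C,c>0$ may change from line to line.

\section{Proof of Theorem \ref{thm:main}(i) and Theorem \ref{thm:gauss}}\label{sec:construct}

We begin with three instances of the Newton polygon method, or of Viro's patchworking \cite{Vi} in one variable.

\begin{lemma}\label{lem:glue}
Let $P$ and $Q$ be nonzero real polynomials whose exponents are, respectively, at most $n$ and greater than $n$. For all sufficiently small $\eta>0$:
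\begin{enumerate}[\upshape(a)]
\item if $P$ is simple, then $R(P+\eta Q)=R(P)+R(P^++Q^+)$;
\item if $Q$ is simple, then $R(\eta P+Q)=R(P^-+Q^-)+R(Q)$;
\item if both are simple, then $P(z)+\eta^{-n-1/2}Q(\eta z)$ is simple and has exactly $R(P)+R(P^++Q^-)+R(Q)$ nonzero real roots.
\end{enumerate}
Part {\upshape(c)} also holds if $P$ or $Q$ is zero.
\end{lemma}

\begin{proof}
Each polynomial has the form $\sum a_k\eta^{\lambda_k}z^k$. Take an edge, of slope $\sigma$, of the lower convex hull of $\{(k,\lambda_k):a_k\ne0\}$. Substitute $z=\eta^{-\sigma}\zeta$ and divide by a suitable power of $\eta$. As $\eta\to0$, the result converges to the sum of the terms $a_k\zeta^k$ on that edge. Omitting monomials, these edge polynomials are $P$ and $P^++Q^+$ in (a); $P^-+Q^-$ and $Q$ in (b); and $P$, $P^++Q^-$ and $Q$ in (c). All are simple.

By Hurwitz's theorem each of their nonzero roots attracts exactly one root, which by conjugation symmetry is real exactly when its limit is. Different edges give roots of different orders of magnitude. Counting degrees shows that all nonzero roots arise in this way. The last assertion is trivial.
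\end{proof}

The next lemma explains the constant $\kappa$. Put $W_k=R(\eps_uz^u+\eps_kz^k)$, where $u$ is the largest index below $k$ with $\eps_u\ne0$. Put $W_k=0$ if there is no such index.

\begin{lemma}\label{lem:kappa}
We have $\kappa-p_0^k\le\E W_k\le\kappa$. For nonnegative weights and $n\le m$, we have $\E R(f_m-f_n)\le\kappa(m-n)$.
\end{lemma}

\begin{proof}
For $1\le g\le k$, the event $k-u=g$ contributes $p_0^{g-1}(1-p_0)^2$ to $\E W_k$ if $g$ is odd, and $4p_0^{g-1}p_+p_-$ if $g$ is even. The sum of these numbers over all $g\ge1$ is $\kappa$. Since $4p_+p_-\le(1-p_0)^2$, their sum over $g>k$ is at most $p_0^k$. Descartes' rule of signs on both half-lines gives $R(f_m-f_n)\le\sum_{n<k\le m}W_k$. Zero weights do no harm here, as deleting terms cannot add sign changes.
\end{proof}

Set $f_{-1}=0$ and $\phi_{-1}=0$. Fix $s\ge-1$, and suppose that positive weights $c_0,\dots,c_s$ have been chosen so that $f_s$ is almost surely simple. For provisional weights $a_k>0$, $k>s$, and for $n\ge s$, define
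\[
g_n(z)=\sum_{s<k\le n}a_k\eps_kz^k,\qquad e_n=\E\big[R(f_s)+R(f_s^++g_n^-)+R(g_n)\big].
\]
In particular $e_s=\E R_s$. Call $(a_{s+1},\dots,a_n)$ \emph{regular} if almost surely $g_n$ is simple and no polynomial $g_n+uz^{n+1}$, $u\in\R\setminus\{0\}$, has in one of the half-lines $(0,\infty)$, $(-\infty,0)$ either two distinct multiple roots or a root of order at least three.

\begin{lemma}\label{lem:regular}
Lebesgue-almost every vector $(a_{s+1},\dots,a_n)$ is regular.
\end{lemma}

\begin{proof}
By Fubini's theorem, it suffices to check the conditions for almost every polynomial $g$ with a given support $S$. Consider the polynomials supported in $S\cup\{n+1\}$ with multiple roots at two given points of the same half-line. By Descartes' rule, no nonzero one has four or fewer terms. So there are no nonzero ones if $|S|\le3$, and otherwise the four linear conditions are independent and define a space of dimension $|S|-3$. Letting the two points vary gives a semialgebraic set of dimension at most $|S|-1$, whose projection to $\R^S$ is null. A triple root is handled in the same way, with three conditions and one varying point.
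\end{proof}

We can now steer $e_n$ toward the target.

\begin{lemma}\label{lem:steer}
Given any real sequence $(\phi_n)$, the $a_k$ can be chosen so that, for all $n\ge s$, the polynomial $g_n$ is almost surely simple and
\begin{align*}
e_{n+1}&\ge\min\{\phi_{n+1}-5,\ e_n+\kappa-p_0^{n+1}-2^{-n-1}\},\\
e_{n+1}&\le\max\{\phi_{n+1}+5,\ p_0e_n+(1-p_0)e_s+10\}.
\end{align*}
\end{lemma}

\begin{proof}
Call a regular vector \emph{good} if, for every $\ell$, almost every extension of it by $\ell$ entries is regular. The empty vector is good by Lemma \ref{lem:regular}. By Fubini's theorem, almost every extension of a good vector by one entry is good. So, given a good $(a_{s+1},\dots,a_n)$, it suffices to find an open interval of values $\gamma=a_{n+1}$ for which both inequalities hold.

Write $e(\gamma)$ for the resulting value of $e_{n+1}$. As $\gamma\to0$, the new term raises the quantity inside the expectation by $W_{n+1}$. This follows from Lemma \ref{lem:glue}(a) if $g_n\ne0$ and $\eps_{n+1}\ne0$, and from the definition otherwise. Hence $e(0+)=e_n+\E W_{n+1}$ by bounded convergence. For large $\gamma$, Lemma \ref{lem:glue}(b) gives $R(g_{n+1})\le2$ when $\eps_{n+1}\neq0$, while nothing changes when $\eps_{n+1}=0$. Hence
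\[
\limsup_{\gamma\to\infty}e(\gamma)\le p_0e_n+(1-p_0)e_s+4 .
\]
Let $\tau=\max\{\phi_{n+1},\,p_0e_n+(1-p_0)e_s+5\}$. If $e(0+)\le\tau$, all sufficiently small $\gamma$ will do, by Lemma \ref{lem:kappa}.

Otherwise $\gamma_0=\sup\{\gamma:e(\gamma)\ge\tau\}$ lies in $(0,\infty)$. Every neighborhood of $\gamma_0$ contains points where $e\ge\tau$ and points where $e<\tau$. By regularity, $g_n+\gamma_0\eps_{n+1}z^{n+1}$ almost surely has at most two nonzero real multiple roots, and they are double. So $R(g_{n+1})$ varies by at most $4$ on a small, random, neighborhood of $\gamma_0$. By bounded convergence, $e$ varies by at most $5$ on some neighborhood of $\gamma_0$. There $|e-\tau|\le5$, which gives both inequalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Call $s$ a \emph{cut} if
\[
D_n:=\phi_{n+1}-p_0\phi_n-(1-p_0)\phi_s\ge0\qquad\text{for all }n\ge s .
\]
By admissibility, $-1$ is a cut. Suppose that $s$ is a cut and $\E R_s\le\phi_s+6$. Apply Lemma \ref{lem:steer} and put $x_n=e_n-\phi_n$. Since $\phi_{n+1}\le\phi_n+\kappa$,
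\begin{equation}\label{eq:recursion}
\min\{-5,\ x_n-p_0^{n+1}-2^{-n-1}\}\le x_{n+1}\le\max\{5,\ p_0x_n+16-D_n\}.
\end{equation}
By induction, $x_n\le16/(1-p_0)$ for all $n\ge s$. For $s=-1$ and $c_k=a_k$ we have $e_n=\E R_n$, and \eqref{eq:recursion} also gives $x_n\ge-7-1/(1-p_0)$. This proves the first assertion.

Under the hypotheses of the second assertion there are infinitely many cuts. Indeed, if $(\phi_n)$ is nondecreasing every $s$ is a cut, and if $p_0=0$ every $s$ with $\phi_s=\min_{n\ge s}\phi_n$ is a cut. In both cases $D_n\to\infty$ for fixed $s$. So by \eqref{eq:recursion} there is a cut $s'>s$ with $x_{s'}\le5$. Put
\[
c_k=a_k\eta^{k-s-1/2}\qquad(s<k\le s').
\]
By Lemma \ref{lem:glue}(c) and bounded convergence, for all small $\eta$ we have $|\E R_n-e_n|\le2^{-s'}$ for $s<n\le s'$, and the weights continue to decrease strictly. For almost every outcome, $f_{s'}$ is simple for small $\eta$. It is then simple for all but finitely many $\eta$, since the discriminant is a polynomial in $\sqrt\eta$. By Fubini's theorem we may choose $\eta$ so that $f_{s'}$ is almost surely simple.

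Now $\E R_{s'}\le\phi_{s'}+6$, so we can repeat the construction from $s'$. Starting at $s=-1$, we obtain decreasing weights with $\E R_n-\phi_n\le1+16/(1-p_0)$ for all $n$. The gluing errors sum to at most $2$, so \eqref{eq:recursion} gives $\E R_n-\phi_n\ge-9-1/(1-p_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $v_n(x)=(c_0,c_1x,\dots,c_nx^n)$ and $\Gamma_n=v_n/|v_n|$. By the Edelman--Kostlan formula \cite{EK}, $\E R_n=\frac2\pi\int_0^\infty|\Gamma_n'|$. Clearly $R_0=0$ and $R_1=1$. Let $n\ge1$. We have $\Gamma_{n+1}=(\Gamma_n\cos\theta,\sin\theta)$, where $\tan\theta=c_{n+1}x^{n+1}/|v_n(x)|$ increases from $0$ to $\infty$. Thus
\[
|\Gamma_{n+1}'|=\big(|\Gamma_n'|^2\cos^2\theta+\theta'^2\big)^{1/2}<|\Gamma_n'|+\theta',
\]
and $\E R_{n+1}<\E R_n+1$. The curve $\Gamma_{n+1}$ joins two orthogonal unit vectors and is not the geodesic between them, so $\E R_{n+1}>1$.

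Conversely, $f_{n+1}$ is almost surely simple for every choice of weights, so $\E R_{n+1}$ is continuous in $c_{n+1}$. By Lemma \ref{lem:glue}, its limits at $0$ and $\infty$ are $\E R_n+1$ and $1$. Every value between them is therefore attained.

In the last assertion, necessity follows from $\E R_{n+1}\le\E R_n+1$. For sufficiency, change finitely many terms so that $\phi_0=0$ and $\phi_n\ge0$. The sequence $\min_{n\le m}(\phi_n+m-n)$ is admissible and equals $\phi_m+O(1)$, so Theorem \ref{thm:main}(i) applies.
\end{proof}

\section{Proof of Theorem \ref{thm:sub} and Theorem \ref{thm:main}(ii)}\label{sec:sub}

Fix $m\ge2$. We first reduce to coefficients with two values. Given $\delta>0$, call a random variable \emph{free} if it takes two values $a,b$, each with probability at least $\delta$, where $|a|\le|b|$ and $|b-a|\ge\delta|b|>0$. We call $b$ its \emph{large value}.

\begin{lemma}\label{lem:mixture}
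For some $\delta>0$, the law $\mu$ of $\eps_0$ is a mixture of laws of free variables.
\end{lemma}

\begin{proof}
Let $u<v$ lie in the support of $\mu$. Let $U,V$ be the intervals of radius $(v-u)/10$ about them, and let $\mu_U,\mu_V$ be the conditioned laws. Put
\[
H=\Big(-\infty,\frac{u+v}2\Big],\qquad\theta=\frac{\min\{\mu(U),\mu(V)\}}2,\qquad\lambda=\frac{\mu(H)-\theta}{1-2\theta}\in[0,1].
\]
Then $\mu'=(\mu-\theta(1-\lambda)\mu_U-\theta\lambda\mu_V)/(1-\theta)$ is a probability measure with $\mu'(H)=\lambda$. Sample $x$ from $\mu'$. Sample $y$ from $\mu_V$ if $x\in H$, and from $\mu_U$ otherwise. Choosing $y$ with probability $\theta$, and $x$ otherwise, produces the law $\mu$. Since $y$ is bounded and $|x-y|\ge2(v-u)/5$, we have $|x-y|\ge c\max\{|x|,|y|\}$.
\end{proof}

For the rest of this section, constants depend only on $\delta$. A nonzero constant random variable is called \emph{fixed}. The \emph{amplitude} of a variable is the largest modulus it can take. To \emph{reveal} a free variable is to condition on its value, which makes it fixed or zero. The reveal \emph{succeeds} if the large value appears. A success has probability at least $\delta$ and leaves the amplitude unchanged. A \emph{random sum} is a function
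\[
F(z)=\sum_{d=-m}^mX_de^{dz}
\]
whose coefficients are independent and are each free, fixed or zero. We write $A_d$ for the amplitude of $X_d$.

The following lower bound is a variant of the one in \cite{So} that allows fixed coefficients. For $x\in\R$, let $J_x=\{z:\Re z=x,\ 0\le\Im z\le1/(20m)\}$.

\begin{lemma}\label{lem:small}
Let $F$ be a random sum with at most $r$ fixed coefficients, one of which is $X_\nu$. For $x\in\R$ and integers $\ell\ge1$,
\[
\P\Big(\max_{J_x}|F|<m^{-C_1(r+\ell)}|X_\nu|e^{\nu x}\Big)\le(1-\delta)^\ell .
\]
\end{lemma}

\begin{proof}
Tur\'an's lemma \cite[Chapter 5, Lemma 1]{Mo} states that on an interval of length $h\le2\pi$, the maximum modulus of a trigonometric polynomial with $k$ terms is at least $(ch)^{k-1}$ times the modulus of its largest coefficient. So for a sum of at most $k$ terms $\alpha_de^{dz}$, the maximum modulus on $J_x$ is at least $m^{-Ck}\max_d|\alpha_d|e^{dx}$. With this $C$, put $t=m^{-C(r+\ell)}|X_\nu|e^{\nu x}/(6m)$. Call a free term \emph{heavy} if $A_de^{dx}\ge t$.

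Suppose fewer than $\ell$ terms are heavy. The sum of the fixed and heavy terms has maximum at least $6mt$, and the other terms contribute at most $3mt$. So $\max_{J_x}|F|\ge3mt$ surely.

Otherwise, select $\ell$ heavy terms and condition on all other coefficients. Two different outcomes for $F$ differ by a sum of at most $\ell$ terms, one of which has modulus at least $\delta t$ on $J_x$. Hence at most one outcome has $\max_{J_x}|F|<\delta tm^{-C\ell}/2$. Each outcome has probability at most $(1-\delta)^\ell$.
\end{proof}

We also use a standard estimate from function theory.

\begin{lemma}\label{lem:cartan}
Let $G$ be entire and $A\ge1$. Suppose that $|G|\le e^A$ on $D(x,20\rho)$, and that $|G(z_0)|\ge e^{-A}$ for some $z_0$ with $|z_0-x|\le\rho$. Then there is a disk $D=D(x,\rho')$, $\rho<\rho'<2\rho$, containing at most $CA$ zeros of $G$, such that $|G|\ge e^{-CA}$ on $\partial D$.
\end{lemma}

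\begin{proof}
Jensen's formula about $z_0$ bounds the number of zeros in $D(z_0,3\rho)$. The minimum modulus theorem \cite[Chapter I, Theorem 11]{Le} gives
\[
\log|G(z)/G(z_0)|\ge-C\sup_{D(z_0,6e\rho)}\log|G/G(z_0)|\ge-2CA
\]
on $D(z_0,3\rho)$, outside disks whose radii sum to at most $\rho/4$. Some circle about $x$ with radius in $(\rho,2\rho)$ avoids these disks.
\end{proof}

The next lemma shows that nearly multiple zeros are rare.

\begin{lemma}\label{lem:halving}
Let $D$ be a disk, and let $G,T_1,\dots,T_{h+1}$ be entire functions, with the $T_i$ zero-free. Suppose that $|T_{i+1}|\le\delta|T_i|/4$ on $\overline D$ for $1\le i\le h$, and that $|G|>2|T_1|$ on $\partial D$. Let $\xi_1,\dots,\xi_h$ be independent free variables of amplitude $1$, and put $F=G+\sum_{i\le h}\xi_iT_i$.

Then every component of $\{z\in D:|F|<2|T_{h+1}|\}$ is relatively compact in $D$. The expected number of zeros of $F$ in components containing more than one zero is at most $2(1-\delta)^hZ$, where $Z$ is the number of zeros of $G$ in $D$. All zeros are counted with multiplicity.
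\end{lemma}

\begin{proof}
Let $H,T$ be entire, with $T$ zero-free and $|H|>|T|$ on $\partial D$. Each component of $\{z\in D:|H|<|T|\}$ is relatively compact in $D$, and is simply connected by the maximum principle. The function $H/T$ maps it properly onto the unit disk, with degree equal to the number $k\ge1$ of zeros of $H$ in it. By the Riemann--Hurwitz formula, the component contains $k-1$ critical points of $H/T$. Summing over components, we get
\begin{align*}
\ex(H,T)&:=\#\{\text{zeros of $H$ in $D$}\}-\#\{\text{components}\}\\
&\phantom{:}=\#\{\text{critical points of $H/T$ in $D$ at which $|H/T|<1$}\},
\end{align*}
with multiplicities. The first expression shows that $\ex(H,T')\le\ex(H,T)$ if $|T'|\le|T|$ on $\overline D$.

Let $G_i=G+\sum_{l\le i}\xi_lT_l$. By induction, $|G_i|>|T_i|\ge2|T_{i+1}|$ on $\partial D$ for $i\ge1$. So $y_i=\ex(G_i,2T_{i+1})$ is defined for $0\le i\le h$, and $y_0\le Z$. Moreover $y_i\le\ex(G_i,\delta T_i/2)$. Since $G_i/T_i=G_{i-1}/T_i+\xi_i$, this last quantity counts the critical points of $G_{i-1}/T_i$ in $D$ whose critical values lie in $D(-\xi_i,\delta/2)$.

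For the two values of $\xi_i$, these disks are disjoint and contained in $D(0,2)$. So the two possible values of $y_i$ sum to at most $y_{i-1}$. Each value of $\xi_i$ has probability at most $1-\delta$, and hence $\E y_i\le(1-\delta)\E y_{i-1}$. Finally $k\le2(k-1)$ for $k\ge2$, so the number of zeros in question is at most $2y_h$.
\end{proof}

We now prove a one-sided form of Theorem \ref{thm:sub}.

\begin{proposition}\label{prop:oneside}
Let $F$ be a random sum with at most $r$ fixed coefficients and all amplitudes at most $1$. Suppose that $X_{\nu_0}$ is fixed and $|X_{\nu_0}|=1$ for some $\nu_0\ge1$. Put $F_+=\sum_{d\ge1}X_de^{dz}$. Then
\[
\E\,\#\{\text{zeros of $F$ in }[0,\infty)\}\le\E\,\#\{\text{real zeros of }F_+\}+Cr^3\log^2m .
\]
\end{proposition}

\begin{proof}
Call a zero of $F$ in $[0,\infty)$ \emph{stable} if its component $U$ in $\{|F|<6m\}$ is bounded, lies in $\{\Re z>-1/m\}$, and contains exactly one zero of $F$, counted with multiplicity. On $\partial U$ we then have $|F-F_+|\le e(m+1)<6m=|F|$. By Rouch\'e's theorem, $F_+$ has exactly one zero in $U$. That zero is real, because $U$ is symmetric about the real axis. Distinct stable zeros have disjoint components. So it suffices to bound the expected number of unstable zeros by $Cr^3\log^2m$.

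\smallskip
\emph{Step 1: a deterministic partition.}
Let $L=K\log m$, where the constant $K\ge3$ will be chosen in Step 4. A \emph{chain} of length $j$ at $s\ge0$ is a sequence $1\le d_1<\dots<d_j$ of indices of free coefficients such that
\[
A_{d_1}e^{d_1s}\ge e^L\qquad\text{and}\qquad A_{d_{i+1}}e^{d_{i+1}s}\ge e^LA_{d_i}e^{d_is}\quad(1\le i<j).
\]
Chains always refer to $F$ as given, before any further reveals. Let $\lambda(s)\ge0$ be the greatest length of a chain at $s$. A chain at $s$ remains a chain to the right of $s$, and the conditions are closed. So $\lambda$ is nondecreasing, and the nonempty sets $I_j=\{s\ge0:\lambda(s)=j\}$ are intervals containing their left endpoints. Let $N_j$ be the number of zeros of $F$ in $I_j$.

\smallskip
\emph{Step 2: an exploration.}
Fix $j$ with $I_j$ nonempty. Let $G$ be obtained from $F$ by deleting a given, possibly empty, set of free terms. We reveal coefficients of $G$ in stages, and in Steps 2 and 3 we write $A_d$ for the current amplitudes in $G$.

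Start with $s_0=0$ and the given $\nu_0$. At stage $i$, the coefficient $X_{\nu_i}$ is fixed, and $d=\nu_i$ maximizes $A_de^{ds_i}$. Let $s>s_i$ be the first point at which
\[
A_de^{ds}=e^L|X_{\nu_i}|e^{\nu_is}
\]
for some $d$, with $s=\infty$ if there is none. If $s=\infty$ or $\lambda(s)>j$, set $s_{i+1}=s$ and stop. Otherwise take the largest such $d$, which exceeds $\nu_i$, and reveal $X_d$ if it is free. If $X_d$ was already fixed or the reveal succeeds, set $s_{i+1}=s$ and $\nu_{i+1}=d$, and pass to stage $i+1$. If the reveal fails, repeat stage $i$ with the new amplitudes.

The procedure terminates, and the intervals $[s_i,s_{i+1}]$ cover $I_j$. From $s_{i+1}$ onward, the term with index $\nu_{i+1}$ is at least $e^L$ times the term with index $\nu_i$ in modulus. The term with index $\nu_0$ has modulus at least $1$ on $[0,\infty)$. So the successfully revealed indices form a chain at a point where $\lambda\le j$, and there are at most $j$ of them. Chernoff's bound gives
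\begin{equation}\label{eq:reveals}
\P(\text{at least $t$ reveals})\le\P(\operatorname{Bin}(t,\delta)\le j)\le e^{-\delta t/8}
\end{equation}
for integers $t\ge2j/\delta$. Let $r'$ be the number of fixed coefficients at the end. It is at most $r$ plus the number of reveals, and there are at most $r'$ stages. Given the exploration, the unrevealed coefficients are still independent with their original laws.

\smallskip
\emph{Step 3: counting zeros.}
Consider a nonempty interval $[s_i,s_{i+1}]\cap I_j$, with endpoints $a\le b\le\infty$. Put $T(z)=X_{\nu_i}e^{\nu_iz}$ and $\Delta(s)=\min\{s-a,b-s\}$. On $[a,b]$ we have $A_de^{ds}\le e^L|T(s)|$ for all $d$. Since the exponents are integers, this improves to $A_de^{ds}\le e^{L-\Delta(s)}|T(s)|$ for $d\ne\nu_i$. Hence
\begin{equation}\label{eq:interior}
|G(s)|\ge|T(s)|/2\qquad\text{if }\Delta(s)\ge2L .
\end{equation}
Cover the rest of $[a,b]$ by \emph{cells} $[x-\rho,x+\rho]$, where $x\in[a,b]$ and $\rho=(\Delta(x)+1/m)/20$. The radii grow geometrically away from the endpoints, so $C\log m$ cells suffice. Altogether there are at most $Cr'\log m$ cells, and they are determined by the exploration.

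For each cell, $D(x,20\rho)$ lies in the strip
\begin{equation}\label{eq:strip}
a-1/m<\Re z<b+1/m,
\end{equation}
where $|G/T|\le3me^{L+2}$. Let $Y$ be the least integer $\ell\ge1$ with $\max_{J_x}|G/T|\ge m^{-C_1(r'+\ell)}$. By Lemma \ref{lem:small},
\begin{equation}\label{eq:Y}
\P(Y>\ell\mid\text{exploration})\le(1-\delta)^\ell .
\end{equation}
Lemma \ref{lem:cartan}, applied to $G/T$, gives a disk $D$ that contains the cell, has closure in the strip \eqref{eq:strip}, and satisfies
\begin{equation}\label{eq:disk}
\begin{gathered}
\#\{\text{zeros of $G$ in }D\}\le C_2(K+r'+Y)\log m,\\
|G/T|\ge m^{-C_2(K+r'+Y)}\quad\text{on }\partial D.
\end{gathered}
\end{equation}
Here $C_2$ does not depend on $K$.

Take $G=F$. By \eqref{eq:interior}, \eqref{eq:Y}, \eqref{eq:disk} and Minkowski's inequality, the conditional $L^2$ norm of $N_j$ given the exploration is at most $Cr'^2\log^2m$. Then \eqref{eq:reveals} yields
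\begin{equation}\label{eq:L2}
(\E N_j^2)^{1/2}\le C(r+j)^2\log^2m .
\end{equation}

\smallskip
\emph{Step 4: unstable zeros for large $j$.}
Choose $K\ge\max\{3,64C_2/\delta\}$ so that $e^{L-1}\ge12m/\delta$ for every $m\ge2$. Let $j\ge j_0:=\max\{r,16C_2,32\}$, and put $h=\lfloor j/3\rfloor\ge j/4$. Take a chain $d_1<\dots<d_j$ at the left endpoint $\sigma$ of $I_j$. Using the original amplitudes, define
\[
T_{h+1-i}(z)=A_{d_i}e^{d_iz},\qquad\xi_{h+1-i}=X_{d_i}/A_{d_i}\qquad(1\le i\le h),
\]
and $T_{h+1}=3m$. By the choice of $K$, we have $|T_{i+1}|\le\delta|T_i|/4$ for $1\le i\le h$ and $\Re z\ge\sigma-1/m$. Apply Steps 2 and 3 to $G=F-\sum_{i\le h}\xi_iT_i$.

Let $\mathcal E$ be the event that $r'\le3j/\delta$ and at least one of $X_{d_{2h+1}},\dots,X_{d_{3h}}$ takes its large value. This event depends only on $G$. By \eqref{eq:reveals}, $\P(\mathcal E^c)\le e^{-j/4}+(1-\delta)^h$. So \eqref{eq:L2} and the Cauchy--Schwarz inequality give
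\begin{equation}\label{eq:badevent}
\E[N_j\mathbf 1_{\mathcal E^c}]\le Cj^2e^{-cj}\log^2m .
\end{equation}
On $\mathcal E$, some term of $G$ has modulus at least $e^{(h+1)L}|T_1|$ throughout $I_j$. On each $[a,b]$ that term has modulus at most $e^L|T|$. Therefore
\begin{equation}\label{eq:T1}
|T_1|\le e^2m^{-jK/4}|T|
\end{equation}
in the strip \eqref{eq:strip}. Since $|F-G|\le2|T_1|$, it follows from \eqref{eq:interior} that on $\mathcal E$ all zeros of $F$ in $I_j$ lie in cells. Condition on an exploration with $r'\le3j/\delta$, fix a cell, and distinguish two cases.

Suppose that $\mathcal E$ holds and $Y\le j$. Then $C_2(K+r'+Y)\le jK/8$, so \eqref{eq:disk} and \eqref{eq:T1} give $|G|>2|T_1|$ on $\partial D$. Condition on $G$, which is independent of the $\xi_i$, and apply Lemma \ref{lem:halving}. The components in that lemma are full components of $\{|F|<6m\}$, and they lie in $\{\Re z>-1/m\}$. So the expected number of unstable zeros in the cell is at most $Cj(1-\delta)^h\log m$.

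Suppose that $\mathcal E$ holds and $Y>j$. Define $Y'$ like $Y$, with $F$ in place of $G$. By Lemma \ref{lem:small}, it also satisfies \eqref{eq:Y}. By \eqref{eq:T1}, we still have $|F/T|\le3me^{L+2}$ in the strip. Lemma \ref{lem:cartan} then shows that $F$ has at most $C(j+Y')\log m$ zeros in the cell. By \eqref{eq:Y} and the Cauchy--Schwarz inequality, this case contributes at most $Cj(1-\delta)^{j/2}\log m$ to the expectation.

There are at most $Cj\log m$ cells. Together with \eqref{eq:badevent}, this shows that for $j\ge j_0$ the expected number of unstable zeros in $I_j$ is at most $Cj^2e^{-cj}\log^2m$. Summing over $j\ge j_0$, and using \eqref{eq:L2} for $j<j_0$, proves the proposition.
\end{proof}

It remains to locate the radius at which the two parts of $f_m$ balance.

\begin{proof}[Proof of Theorem \ref{thm:sub}]
By Lemma \ref{lem:mixture} and conditioning, we may assume that the coefficients $X_k=c_k\eps_k$ are independent and are each free or zero. Put $P=f_n$ and $Q=f_m-f_n$. Repeat the following round, using the current amplitudes $A_k$. If all amplitudes of $P$, or all those of $Q$, vanish, stop; in this case $R(f_m)=R(P)+R(Q)$. Otherwise there is a unique $x_0>0$ with
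\[
\max_{k\le n}A_kx_0^k=\max_{k>n}A_kx_0^k=:M .
\]
Choose a maximizing index on each side, and reveal whichever of these two coefficients are free. Stop unless one of these reveals fails.

Each round is the last with conditional probability at least $\delta^2$. So the final number $r$ of fixed coefficients satisfies $\E r^3\le C$. Condition on the outcome of the rounds, and suppose that we stopped in the second way. Each of the four random sums
\[
M^{-1}e^{(n+1)z}f_m(\pm x_0e^{-z}),\qquad M^{-1}e^{-nz}f_m(\pm x_0e^{z})
\]
satisfies the hypotheses of Proposition \ref{prop:oneside}. Their zeros in $[0,\infty)$ account for all nonzero real roots of $f_m$. The real zeros of the four sums $F_+$ correspond to the positive and negative roots of $P$ and of $Q$. Add the four inequalities and take expectations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Theorem \ref{thm:sub} and Lemma \ref{lem:kappa} give
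\begin{equation}\label{eq:increment}
\E R_m\le\E R_n+\kappa(m-n)+C\log^2(m+2)\qquad(n\le m).
\end{equation}
Put $\phi_m=\min_{n\le m}(\E R_n+\kappa(m-n))$. Then $0\le\E R_m-\phi_m\le C\log^2(m+2)$, and $\phi_0=0$. Also $\phi_{m+1}=\min\{\E R_{m+1},\phi_m+\kappa\}$. Since $f_{m+1}=f_m$ when $\eps_{m+1}=0$, we have $\E R_{m+1}\ge p_0\E R_m\ge p_0\phi_m$. Hence $(\phi_m)$ is admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rates}]
If $\E R_n\sim\phi_n$, then $\max_{n\le m}|\E R_n-\phi_n|=o(\phi_m)$, and the condition follows from \eqref{eq:increment}. Conversely, the sequence $\min_{n\le m}(\phi_n+\kappa(m-n))-\phi_0$ is nondecreasing and admissible. Under the condition it is asymptotic to $\phi_m$. Apply Theorem \ref{thm:main}(i) to it.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(iii)}\label{sec:sharp}

In this section $\eps_0\in\{-1,1\}$ has nonzero mean. We construct a polynomial that has few real roots but oscillates many times about a nonzero level. One more term then cancels that level with probability at least $1/2$. The oscillation comes from a product with geometrically spaced zeros, a device going back to Newman \cite{Ne}.

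\begin{lemma}\label{lem:block}
Let $\xi,\xi_0,\xi_1,\dots$ be independent copies of $\eps_0$. For every large $M$ there are positive numbers $a,a_0,\dots,a_M$ such that
\[
g(y)=\sum_{k=0}^Ma_k\xi_ky^k\qquad\text{and}\qquad H(y)=a\xi+yg(y)
\]
are always simple, $R(g)\le2$ always, and $\E R(H)\ge c\log^2M$.
\end{lemma}

\begin{proof}
Put $q=(\log M)/100$ and $d=\lfloor(q\log M)/8\rfloor$. For real $s$, let $u_s=\tanh(\frac14\log M+s/q)$. Consider the Blaschke product
\[
B(u)=\prod_{l=1}^d\frac{u-u_l}{1-u_lu},\qquad\text{which satisfies}\qquad B(u_s)=\prod_{l=1}^d\tanh\frac{s-l}q .
\]
The \emph{test points} $u_{1/2},u_{3/2},\dots,u_{d+1/2}$ satisfy $cM^{-3/4}\le1-u\le2M^{-1/2}$, and $B$ alternates in sign on them. The function $-\log\tanh$ is convex and has integral $\pi^2/8$ over $(0,\infty)$. So at each test point
\[
|B|\ge\prod_{l\ge0}\tanh^2\frac{l+1/2}q\ge e^{-\pi^2q/4}\ge M^{-1/40}.
\]
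The mean of $|B'|$ on the unit circle is $d$. By Hardy's inequality \cite[Section 3.6]{Du}, the Taylor coefficients of $B$ have $\ell^1$ norm at most $1+\pi d\le4d$. Let $w=\lceil M^{1/4}\rceil$, and define $(\beta_k)_{k\ge1}$ by
\[
\sum_{k\ge1}\beta_ku^k=\frac{u+u^2+\dots+u^w}{50dw}\,B(u).
\]
Then $\|\beta\|_1\le2/25$ and $\|\beta\|_2\le\frac2{25}M^{-1/8}$. For large $M$, this series alternates in sign on the test points and has modulus at least $M^{-1/20}$ there.

Set $a=a_0=a_M=1$. Set $a_{2k}=\max\{\beta_k,0\}$ and $a_{2k+1}=\max\{-\beta_k,0\}$ for $1\le k\le M/3$, and let the remaining $a_k$ be zero. Then increase each of these $M+2$ numbers by a generic amount in $(0,M^{-2})$. This makes them positive, and makes $g$ and $H$ simple for every choice of signs.

We have $\sum_{0<k<M}a_k\le1/10$. So a real root $y$ of $g$ satisfies $|y|^M\ge1/2$, and
\[
|yg'(y)-Ma_M\xi_My^M|\le\tfrac M{10}\max\{1,|y|^M\}\le\tfrac M5|y|^M .
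\]
Thus $g'$ has the same nonzero sign at all roots on a given half-line. It follows that $R(g)\le2$.

Now let $t=\sqrt u$, where $u$ is a test point, and put $S(t)=\sum_{0<k<M}a_k\xi_k(-t)^k$. We have $1-t\le2M^{-1/2}$ and $u^{M/3}\le\exp(-cM^{1/4})$. Hence
\[
\E S(t)=\E\eps_0\sum_{k\ge1}\beta_ku^k+O(M^{-1/2}),\qquad\Var S(t)\le M^{-1/4}.
\]
By Chebyshev's inequality, with probability $1-O(dM^{-1/8})$ we have $|S(t)-\E S(t)|\le M^{-1/16}$ for all $d+1$ values of $t$. The event $\xi=\xi_0$ has probability at least $1/2$, and on it $H(-t)=-tS(t)+O(M^{-1/2})$. So with probability at least $1/2-o(1)$, the polynomial $H$ has at least $d$ sign changes on the negative axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Start with $c_0=1$. Suppose that $c_0>\dots>c_n>0$ have been chosen and that $f_n$ is always simple. Take a large $M\ge n$. Let $Q(z)=z^{n+M+2}H(1/z)$, with $H$ as in Lemma \ref{lem:block} and its signs labeled $\eps_{n+1},\dots,\eps_{n+M+2}$ in order of degree in $Q$. Removing the highest term of $Q$ leaves $z^{n+M+1}g(1/z)$, which has the same lowest term.

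Define the next weights by $f_{n+M+2}(z)=f_n(z)+\eta^{-n-1/2}Q(\eta z)$. There are finitely many choices of signs. So by Lemma \ref{lem:glue}(c), for small $\eta$ the weights decrease, $f_{n+M+2}$ is always simple, and
\[
\E R_{n+M+2}-\E R_{n+M+1}=\E R(H)-\E R(g)\ge c\log^2M-2 .
\]
Repeating this step indefinitely proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}

Assume $p_0=0$, and write $w(u,v)=R(\eps_uz^u+\eps_vz^v)$. Given integers $0=m_0<m_1<\cdots$, put $S_0=0$ and
\[
S_n=\sum_{i=1}^{j-1}w(m_{i-1},m_i)+w(m_{j-1},n)\qquad(m_{j-1}<n\le m_j).
\]
As in \cite{MO}, we arrange for the last term of each block to govern the real roots. The comparison in \cite{MO} has error $O((\log n)^{1/\alpha})$; here the error is bounded uniformly in $n$.

\begin{lemma}\label{lem:pathwise}
There are strictly decreasing positive weights with $\E\sup_n|R_n-S_n|^2<\infty$, both for the given law and for every law with $\E\big|\log|\eps_0|\big|<\infty$.
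\end{lemma}

\begin{proof}
Choose $H_j\ge2^jm_j^3$ so that $\P(|\log|\eps_0||>H_j)\le2^{-j}m_j^{-3}$ for the given law. By Markov's inequality, the other laws satisfy the same bound up to a constant factor. Let $\mathcal E_j$ be the event that $|\log|\eps_k||\le H_j$ for all $k\le m_j$. It confines $(\eps_0,\dots,\eps_{m_j})$ to a compact set of vectors with nonzero entries.

Set $c_0=1$ and $c_k=\eta_j2^{-k}$ for $m_{j-1}<k\le m_j$, where $1>\eta_1>\eta_2>\cdots$ are chosen in turn. Let $m_{j-1}<n\le m_j$ and let $\eta_j\to0$. As in the proof of Lemma \ref{lem:glue}(a), exactly $m_{j-1}$ roots of $f_n$ stay bounded. The others, multiplied by $\eta_j^{1/(n-m_{j-1})}$, converge to the nonzero roots of
\[
c_{m_{j-1}}\eps_{m_{j-1}}z^{m_{j-1}}+2^{-n}\eps_nz^n .
\]
This holds uniformly on $\mathcal E_j$. So for small $\eta_j$ there is a deterministic closed annulus $\mathcal A_j$, surrounding the earlier annuli, with the following property. On $\mathcal E_j$, for every $n$ in the block, $f_n$ has no root on $\partial\mathcal A_j$ and exactly $n-m_{j-1}$ roots in $\mathcal A_j$. These roots are simple, and $w(m_{j-1},n)$ of them are real.

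By compactness and Rouch\'e's theorem, there is $\delta_j>0$ such that both counts persist when we add a real polynomial bounded by $\delta_j$ on $\mathcal A_j$. We also take $\eta_j$ so small that, on $\mathcal E_j$, the moduli of the terms in block $j$ sum to at most $2^{-j}\delta_i$ on $\mathcal A_i$ for each $i<j$.

Let $J$ be the last $j$ for which $\mathcal E_j$ fails, with $J=0$ if there is none. It is almost surely finite, and $\E m_J^2\le\sum_jm_j^2\,\P(\mathcal E_j^c)<\infty$. If $n>m_J$, the annuli $\mathcal A_j$ with $j>J$ and $m_{j-1}<n$ contain exactly $n-m_J$ roots of $f_n$, of which $S_n-S_{m_J}$ are real. Since $0\le R_k,S_k\le k$ for every $k$, we conclude that $|R_n-S_n|\le m_J$ for all $n$.
\end{proof}

It remains to choose the blocks.

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Let $q=2p_+p_-\in(0,1/2]$, and let $\mu_j$ and $v_j$ be the mean and variance of $S_{m_j}$. For an odd gap, $w(m_{j-1},m_j)=1$. For an even gap, it has mean $2q$ and variance $4q(1-q)$. Two adjacent even gaps have covariance $2q(1-2q)\ge0$, and the sequence of summands is $1$-dependent. So an odd gap adds $1$ to the mean and nothing to the variance. An even gap adds $2q$ to the mean, and between $2q$ and $2$ to the variance.

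Require $m_{j+1}-m_j$ to be even if $v_j<\psi_{m_j}$, and odd otherwise. Subject to this, let $m_{j+1}$ be the least integer greater than $m_j$ with $\phi_{m_{j+1}}\ge\mu_j$. This choice depends on the law only through $p_+$. By minimality, and since $\phi_{n+1}-\phi_n\to0$,
\[
\mu_j\le\phi_{m_{j+1}}\le\max\{\mu_j,\phi_{m_j}\}+o(1).
\]
As $2q\le\mu_{j+1}-\mu_j\le1$, it follows that $\phi_{m_j}=\mu_j+O(1)$. In particular, $\phi$ and $\psi$ vary by $O(1)$ on each block.

The difference $v_j-\psi_{m_j}$ can increase only when it is negative, and then by at most $2$. So it is bounded above. For a lower bound, let $i\le j$ be the last index with $v_i\ge\psi_{m_i}$, or $i=0$ if there is none. All gaps between $m_i$ and $m_j$, except possibly the first, are even. Thus
\[
v_j-v_i\ge\mu_j-\mu_i-1\ge\phi_{m_j}-\phi_{m_i}-O(1)\ge\psi_{m_j}-\psi_{m_i}-O(1).
\]
Hence $v_j=\psi_{m_j}+O(1)$.

The summands of $S_{m_j}$ with even index are independent and bounded, and so are those with odd index. Since $\mu_j\ge2qj$, the strong law gives $S_{m_j}/\mu_j\to1$ almost surely. The variance $v_j$ tends to infinity and is at least $2q$ times the number of nonconstant summands. So the central limit theorem for bounded $1$-dependent variables (see, e.g., \cite[Theorem 2]{Ja}) gives $(S_{m_j}-\mu_j)/\sqrt{v_j}\to\mathcal N(0,1)$.

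Finally, take the weights from Lemma \ref{lem:pathwise}. For $m_{j-1}<n\le m_j$, the difference $|R_n-S_{m_j}|$ is bounded by a single square-integrable random variable. This gives $\E R_n=\phi_n+O(1)$ and $\sqrt{\Var R_n}=\sqrt{\psi_n}+O(1)$, and transfers both limit theorems to $R_n$.
\end{proof}

\end{document}
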